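\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GT}{\mathrm{GT}}

\begin{document}

\title{Greater-than with numbers on the forehead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove polynomial lower bounds on the randomized communication needed to compare a sum of integers with a threshold in the number-on-the-forehead model. They hold for three players with any fixed number of rounds, and for any fixed number of players with simultaneous messages.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Suppose that $k\geq2$ players are assigned integers $x_1,\ldots,x_k\in\{0,\ldots,2^n-1\}$, and that player $p$ sees all of them except $x_p$. This is the \emph{number-on-the-forehead} model of Chandra, Furst, and Lipton \cite{CFL}. The \emph{greater-than problem} $\GT_{k,n}$ is to decide whether
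\begin{equation}\label{eq:gt}
x_1+\cdots+x_k\geq2^n.
\end{equation}
The players share random coins, and on every input their answer has to be correct with probability at least $2/3$.

We consider two ways of limiting their interaction. In an \emph{$r$-message protocol of length $m$}, the players write $r$ messages of $m\geq1$ bits on a board, one after another. The coins and the board determine who writes next, and at the end they determine the answer. A message may depend on the coins, the board, and the numbers seen by its writer. In a \emph{simultaneous protocol of length $m$}, each of the players $2,\ldots,k$ sends $m\geq 1$ bits to player $1$ without seeing the other messages, and player $1$ then gives the answer.

Our main result is that both kinds of protocol need polynomially many bits.\footnote{The notation $A\gtrsim_k B$ means $A\geq c_kB$, with $c_k>0$ depending only on $k$.}

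\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] Every $r$-message protocol for $\GT_{3,n}$ has length
$$m\geq2^{-2r-19}\,n^{2/(r(r+7))}.$$
\item[(b)] For every $k\geq2$, every simultaneous protocol for $\GT_{k,n}$ has length
$$m\gtrsim_k n^{2^{2-k}}.$$
\end{itemize}
\end{theorem}

For two players the role of interaction is well understood. With no limit on the number of rounds the complexity is of order $\log n$; the upper bound is in \cite{N}, and the lower bound is due to Viola \cite{V} and to Braverman and Weinstein \cite{BW}. With $r$ rounds it is $n^{1/r}$, up to factors polynomial in $r$ and $\log n$. This was shown by Miltersen, Nisan, Safra, and Wigderson \cite{MNSW} and by Sen and Venkatesh \cite{SV}, using round elimination.

Those upper bounds hold for every $k$, because player $1$ knows $x_2+\cdots+x_k$ and player $2$ knows $x_1$. The lower bounds do not carry over, since a third player sees both $x_1$ and $x_2$. For $k\geq3$ we know of no earlier lower bound growing faster than $\log n$, even for simultaneous protocols.

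Part (a) of Theorem \ref{thm:main} occupies Sections \ref{sec:notation}--\ref{sec:three}. Section \ref{sec:factor} contains the estimates for a single function of two variables, and Section \ref{sec:three} applies them to the messages in turn. Part (b) is proved independently in Section \ref{sec:many}. The last section records a consequence for unrestricted protocols and the cases that remain open.

\medskip
\noindent\textbf{A few remarks.}
A round in which all three players speak can be counted as three messages, and private coins can be made public. Part (a) therefore covers every three-player protocol with a bounded number of rounds. It also shows that a three-player protocol of polylogarithmic cost needs at least a constant multiple of $(\log n)^{1/3}$ messages.

Neither part can follow from a method that ignores the number of rounds, such as the discrepancy method of \cite{BNS}, because $O_k(\log n)$ bits suffice when interaction is free.

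\medskip
\noindent\textbf{Some background.}
Polynomial lower bounds that are sensitive to interaction are known in this model for several other problems. They were proved for addressing functions by Nisan and Wigderson \cite{NW} and by Babai, G\'al, Kimmel, and Lokam \cite{BGKL}, and for pointer jumping by Viola and Wigderson \cite{VW}. More recent one-way bounds of Yang and Zhang \cite{YZ} and of Wang \cite{W} concern functions composed with a gadget. These arguments use the pointer or the gadget that is built into the problem. Wang, Wu, and Yang \cite{WWY} went beyond discrepancy for interactive protocols, on a problem separating quantum from classical communication.

The greater-than problem is also related to multilinear harmonic analysis. A protocol has to follow the sign of $x_1+\cdots+x_k-2^n$ across $n$ scales, while each transcript occurs on a set whose indicator is a product of $k$ functions, each omitting one variable. The simplex Hilbert transform pairs such products with the kernel $1/t$. Durcik, Kova\v{c}, and Thiele \cite{DKT} proved that its truncations exhibit power-type cancellation, and related norm-variation estimates appear in \cite{DDRST}. Adding up estimates of this kind over all transcripts loses a factor exponential in the communication, so it gives a lower bound of order $\log n$. Our task is to make this loss polynomial.

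For part (a) we factor each message into a combinatorial rectangle and a kernel that has no significant density increment on smaller rectangles. This notion of \emph{spreadness} comes from Kelley, Lovett, and Meka \cite{KLM}, and decompositions into spread pieces were developed in \cite{AFKLM}. We need only the easy direction of their counting lemmas, the upper bound. The matching lower bound comes for free, because probabilities of transcripts add up to one. The factorization is found by maximizing a logarithmic energy, as in the usual proof of Lozanovskii's theorem \cite{L}. We keep it valid over many scales by telescoping that energy over dyadic squares, a technique used for entangled forms by Kova\v{c} \cite{K}.

For part (b) we remove the players one at a time. The message of the removed player is predicted from messages that the others would send on shifted inputs. Shifts from coarser scales are used in this way in Walsh's proof of norm convergence of multiple ergodic averages \cite{Wa}. We control their number by an entropy decrement, as in \cite{T} and \cite{RT}.

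\section{Some words on notation}\label{sec:notation}

The average of a function $f$ over a finite set $S$ is written $\av{f}_S$. A \emph{dyadic interval of level $l$}, for $0\leq l\leq n$, is a set $\{is,\ldots,(i+1)s-1\}$ with $s=2^{n-l}$ and $0\leq i<2^l$. \emph{Dyadic squares} and \emph{dyadic cubes} are products of two or three such intervals of the same level. The \emph{faces} of a cube are its three projections onto pairs of coordinates. A \emph{rectangle} is a product $X\times Y$ of arbitrary sets.

When there are three players we call the inputs $x,y,z$. The functions
$$u(x),\quad v(y),\quad w(z),\quad F(x,y),\quad G(y,z),\quad H(z,x)$$
are nonnegative, and we multiply them without displaying the variables. The coins may be taken from a finite probability space.

\medskip
Let $I\times J$ be a dyadic square of level at most $e$, and let $0<\eta\leq\frac12$. We call $u$ a \emph{weight on $I$ down to level $e$} if $\av{u}_{I'}\leq1$ for all dyadic $I'\subseteq I$ of level $e$. Given such weights $u$ and $v$, we say that $F$ is \emph{$\eta$-spread down to level $e$} with respect to them if
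\begin{equation}\label{eq:spread}
\av{F\,uf\,vg}_{I'\times J'}\leq\big(\av{uf}_{I'}\av{vg}_{J'}\big)^{1-\eta}
\end{equation}
for all dyadic squares $I'\times J'\subseteq I\times J$ of level $e$ and all functions $f(x)$, $g(y)$ with values in $[0,1]$.

Concavity of $t\mapsto t^{1-\eta}$ has two consequences. It is enough to check \eqref{eq:spread} for indicator functions $f$ and $g$, and \eqref{eq:spread} passes to all coarser dyadic squares in $I\times J$. In particular $\av{Fuv}\leq1$ on each of these squares.

We also need to restrict the weights. Suppose that $u'=\kappa^{-1}u\one_X$ is again a weight, where $\kappa\geq\kappa_0>0$. Applying \eqref{eq:spread} to $\one_Xf$ bounds $\av{F\,u'f\,vg}$ by $\kappa^{-\eta}(\av{u'f}\av{vg})^{1-\eta}$. Hence
\begin{equation}\label{eq:restrict}
\kappa_0^{\eta}F\text{ is $\eta'$-spread with respect to $u',v$ whenever }\eta\leq\eta'\leq\tfrac12 .
\end{equation}

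\medskip
Consider a dyadic cube of level $l$ and side $s$, with lowest corner $(i_1s,i_2s,i_3s)$. Its \emph{type} is the integer $a=2^l-i_1-i_2-i_3$, and we call the cube \emph{critical} if $a\in\{1,2\}$. The whole cube $\{0,\ldots,2^n-1\}^3$ is critical. If $s\geq8$, the proportion of points satisfying \eqref{eq:gt} is
\begin{equation}\label{eq:bias}
1-\binom{s+2}{3}s^{-3}\geq\frac34\ \text{ for }a=1,\qquad\binom{s}{3}s^{-3}\leq\frac16\ \text{ for }a=2.
\end{equation}

A child of the cube has type $2a-d$, where $d\in\{0,1,2,3\}$ is the sum of its three new binary digits. Thus a critical cube has four critical children, and one of them has the other critical type. Iterating, we find $4^g$ critical subcubes lying $g$ levels below it. Each of the $4^g$ squares of that level in a face is the projection of at most two of them.

Call $E$ an \emph{error function} if it is a sum of three nonnegative functions, depending on $(x,y)$, on $(y,z)$, and on $(z,x)$. By the preceding count, a critical cube $Q$ contains, at every finer level, a critical cube $Q'$ such that
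\begin{equation}\label{eq:select}
\av{E}_{Q'}\leq2\av{E}_Q.
\end{equation}

\section{Factorization over dyadic squares}\label{sec:factor}

We begin by showing that two spread kernels cannot enlarge the mass of a third function by much.

\begin{lemma}[Counting inequality]\label{lem:count}
Let $Q=I\times J\times K$ be a dyadic cube of level at most $e$, with weights $u,v,w$ down to level $e$. Let $G$ and $H$ be $\eta$-spread down to level $e$ with respect to $v,w$ and to $w,u$. Suppose that $G$, $H$, and $\varphi(x,y)$ take values in $[0,B]$, where $B\geq1$, and that $\sigma:=\av{\varphi uv}_{I\times J}\leq1$. Then
$$\av{\varphi GHuvw}_Q\leq B^{3\eta}\sigma^{1-2\eta}\leq B^{3\eta}\min\{1,\sigma+2\eta\}.$$
\end{lemma}

\begin{proof}
Put $\bar\varphi(x)=\av{\varphi(x,\cdot)v}_J$ and $\bar H(x)=\av{H(\cdot,x)w}_K$. For fixed $x$, spreadness of $G$, tested on $\varphi(x,\cdot)/B$ and $H(\cdot,x)/B$, gives
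$$\av{\varphi(x,\cdot)\,G\,H(\cdot,x)\,vw}_{J\times K}\leq B^{2\eta}\big(\bar\varphi(x)\bar H(x)\big)^{1-\eta}.$$
Multiply by $u$ and average over $I$. Since $\av{u}_I\leq1$, H\"older's inequality bounds the result by $B^{2\eta}\av{u\bar\varphi\bar H}_I^{1-\eta}$. Spreadness of $H$, tested on $1$ and $\bar\varphi/B$, gives $\av{u\bar\varphi\bar H}_I\leq B^\eta\sigma^{1-\eta}$. This proves the first inequality. The second follows from $\sigma^{1-2\eta}\leq(1-2\eta)\sigma+2\eta$.
\end{proof}

For the rest of this section fix a dyadic square $P=I\times J$ of level at most $e$, weights $u,v$ down to level $e$, a function $A\colon P\to[0,B]$, and a number $B'\geq1$. Write
$$\Omega:=\{(x,y)\in P:Auv>0\},\qquad\mu_P(R):=\av{\one_Ruv}_P\leq1.$$
We define the \emph{energy} of $A$ on $P$ by
\begin{equation}\label{eq:energy}
\mathcal{E}(P):=\max_\psi\,\av{A(\ln\psi)uv}_P .
\end{equation}
Here the summand is $0$ outside $\Omega$, and the maximum is over all $\psi\colon P\to[0,B']$ that vanish outside $\Omega$ and satisfy
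\begin{equation}\label{eq:constraint}
\av{\psi\one_Ruv}_P\leq\mu_P(R)^{1-\eta}\quad\text{for every rectangle }R\subseteq P.
\end{equation}
The function $\one_\Omega$ is admissible, so
\begin{equation}\label{eq:range}
0\leq\mathcal{E}(P)\leq\av{Auv}_P\ln B'.
\end{equation}

Let $\psi_0$ be the maximizer, which is positive on $\Omega$. There are finitely many constraints and all of them are linear, so Lagrange multipliers exist. They give
\begin{equation}\label{eq:lagrange}
A=\psi_0\Big(d+\sum_Rc_R\one_R\Big)\quad\text{on }\Omega.
\end{equation}
The function $d\geq0$ vanishes unless $\psi_0=B'$. The number $c_R\geq0$ vanishes unless $\mu_P(R)>0$ and $\psi_0$ attains equality in \eqref{eq:constraint}. All sums over $R$ below are restricted to rectangles with $c_R>0$.

Now solve the same problem in each dyadic square $P'\subseteq P$ of level $e$, and join the maximizers into one function $\psi_1$ on $P$. By construction $\psi_1$ is $\eta$-spread down to level $e$. Let $\mathbb{E}$ denote the average over these squares $P'$, and set
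$$\Delta:=\mathcal{E}(P)-\mathbb{E}\,\mathcal{E}(P').$$
Finally, put $\rho=\psi_1/\psi_0$ on $\Omega$ and $\rho=1$ elsewhere.

The next lemma says that a small change in the energy forces both factors in \eqref{eq:lagrange} to be stable.

\begin{lemma}[Telescoping inequality]\label{lem:tele}
We have
$$\av{A(\rho-1-\ln\rho)uv}_P+\sum_Rc_R\Big(\mu_P(R)^{1-\eta}-\mathbb{E}\,\mu_{P'}(R)^{1-\eta}\Big)\leq\Delta .$$
Every term on the left is nonnegative, and consequently $\Delta\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lagrange},
$$\av{A(1-\rho)uv}_P=\av{d(\psi_0-\psi_1)uv}_P+\sum_Rc_R\av{(\psi_0-\psi_1)\one_Ruv}_P.$$
The first term on the right is nonnegative, because $\psi_0=B'\geq\psi_1$ wherever $d>0$. In the sum we have
$$\av{\psi_0\one_Ruv}_P=\mu_P(R)^{1-\eta},\qquad\av{\psi_1\one_Ruv}_P\leq\mathbb{E}\,\mu_{P'}(R)^{1-\eta}.$$
Add $\av{A(\rho-1-\ln\rho)uv}_P$ to both sides and use $\Delta=-\av{A(\ln\rho)uv}_P$. The terms are nonnegative by $\ln\rho\leq\rho-1$ and by Jensen's inequality, since $\mathbb{E}\,\mu_{P'}(R)=\mu_P(R)$.
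\end{proof}

\begin{proposition}[Single square factorization]\label{prop:factor}
For any $0<\theta\leq1$ there is a finite decomposition
\begin{equation}\label{eq:decomp}
Auv=\varphi uv+\sum_RW_R\,F_R\,u_Rv_R\quad\text{on }P,
\end{equation}
with $0\leq\varphi\leq A$ and numbers $W_R\geq0$, having the following properties.
\begin{itemize}
\item[(i)] The functions $u_R,v_R$ are weights down to level $e$. They have the form $\kappa^{-1}u\one_X$ and $\kappa'^{-1}v\one_Y$, with $\kappa,\kappa'\geq B'^{-1/\eta}$.
\item[(ii)] Each $F_R$ takes values in $[0,2B']$ and is $\eta$-spread down to level $e$ with respect to $u_R,v_R$.
\item[(iii)] $\sum_RW_R\leq(1+\theta)^2\av{Auv}_P$.
\item[(iv)] $\displaystyle\av{\varphi uv}_P\leq\frac{B}{B'}+\frac\theta2\av{Auv}_P+\frac{64\Delta}{\eta\theta^2}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $R=X_R\times Y_R$ put $\xi=\av{u\one_{X_R}}_I$ and $\zeta=\av{v\one_{Y_R}}_J$, so that $\mu_P(R)=\xi\zeta$. Equality in \eqref{eq:constraint} implies $(\xi\zeta)^{1-\eta}\leq B'\xi\zeta$. As $\xi,\zeta\leq1$, both numbers are at least $B'^{-1/\eta}$.

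Obtain $X$ from $X_R$ by deleting all intervals $I'$ of level $e$ on which $\av{u\one_{X_R}}_{I'}>(1+\theta)\xi$. Obtain $Y$ from $Y_R$ in the same way, and write $R^\circ=X\times Y$. With $\psi=\min\{\psi_0,\psi_1\}$ and $\tau=(1+\theta)^2\xi\zeta$, define
$$u_R=\frac{u\one_X}{(1+\theta)\xi},\qquad v_R=\frac{v\one_Y}{(1+\theta)\zeta},\qquad F_R=\tau^\eta\psi,\qquad W_R=c_R\tau^{1-\eta}.$$
Then $W_RF_Ru_Rv_R=c_R\psi\one_{R^\circ}uv$. So \eqref{eq:decomp} holds with
$$\varphi=A-\sum_Rc_R\psi\one_{R^\circ},$$
and $0\leq\varphi\leq A$ by \eqref{eq:lagrange}.

Property (i) holds by construction. For (ii), note that $\tau^\eta\leq2$. On a square of level $e$, spreadness of $\psi_1$ gives
$$\av{F_R\,u_Rf\,v_Rg}=\tau^{\eta-1}\av{\psi\,u\one_Xf\,v\one_Yg}\leq\tau^{\eta-1}\big(\tau\av{u_Rf}\av{v_Rg}\big)^{1-\eta},$$
which is \eqref{eq:spread}. Property (iii) follows from
$$\sum_Rc_R\mu_P(R)^{1-\eta}=\sum_Rc_R\av{\psi_0\one_Ruv}_P\leq\av{Auv}_P.$$

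To prove (iv), observe that on $\Omega$
\begin{equation}\label{eq:threeerrors}
\varphi\leq A\one_{\{\psi_0=B'\}}+A(1-\rho)_++\sum_Rc_R\psi_1\one_{R\setminus R^\circ}.
\end{equation}
The first term contributes at most $(B/B')\av{\psi_0uv}_P\leq B/B'$. For the second term we use
$$(1-\rho)_+\leq\frac\theta2+\frac{(1-\rho)_+^2}{2\theta}\leq\frac\theta2+\frac{\rho-1-\ln\rho}{\theta}.$$

For the third term, fix $R$ and choose $P'=I'\times J'$ at random. The variables
$$U=\xi^{-1}\av{u\one_{X_R}}_{I'},\qquad V=\zeta^{-1}\av{v\one_{Y_R}}_{J'}$$
are independent and have mean $1$. The convex function
$$h(t)=1+(1-\eta)(t-1)-t^{1-\eta}$$
satisfies $h(1)=h'(1)=0$ and $h''\geq\eta/8$ on $[1,2]$. Therefore $h(1+\theta)\geq\eta\theta^2/16$, and $h(t)/t$ is increasing for $t\geq1$. It follows that $t\leq32h(t)/(\eta\theta^2)$ for $t\geq1+\theta$. Using $\mathbb{E}V^{1-\eta}\leq1$ twice, we get
\begin{align*}
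\mathbb{E}\big[(UV)^{1-\eta}\one_{\{U>1+\theta\}}\big]&\leq\mathbb{E}\big[U\one_{\{U>1+\theta\}}\big]\leq\frac{32}{\eta\theta^2}\big(1-\mathbb{E}U^{1-\eta}\big)\\
&\leq\frac{32}{\eta\theta^2}\big(1-\mathbb{E}(UV)^{1-\eta}\big).
\end{align*}
The same holds with $U$ and $V$ exchanged. The set $R\setminus R^\circ$ lies in the squares $P'$ where $U$ or $V$ exceeds $1+\theta$, so spreadness of $\psi_1$ yields
$$\av{\psi_1\one_{R\setminus R^\circ}uv}_P\leq\frac{64}{\eta\theta^2}\Big(\mu_P(R)^{1-\eta}-\mathbb{E}\,\mu_{P'}(R)^{1-\eta}\Big).$$
Insert the three bounds into \eqref{eq:threeerrors} and apply Lemma \ref{lem:tele}.
\end{proof}

\section{Proving the bound for three players}\label{sec:three}

Fix an $r$-message protocol of length $m$ for $\GT_{3,n}$. We choose the parameters
$$\theta=2^{-r-12},\qquad B_i=\big(2^{m+1}/\theta\big)^i,\qquad D=\big\lceil4\theta^{-1}\ln B_r\big\rceil,\qquad\eta_i=D^{i-r-1}$$
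for $0\leq i\leq r$. They satisfy
\begin{equation}\label{eq:params}
\eta_i\leq D^{-1}\leq\theta,\qquad B_r^{3/D}\leq1+\theta,\qquad D^3\geq64\,\theta^{-3}\ln B_r,
\end{equation}
and also $(1+\theta)^{3r}\leq2$. Set $N_r=1$ and $N_{i-1}=D^3\eta_i^{-1}N_i$, so that
$$N_0=D^{r(r+7)/2}.$$
We will derive a contradiction from the assumption $n\geq N_0+3$. This suffices for part (a), because it gives $n\leq(2D)^{r(r+7)/2}$, while
$$D\leq2^{r+14}r(m+r+13)\leq2^{2r+18}m.$$

A \emph{history of order $i$} is a value $\lambda$ of the coins and of the first $i$ messages. Let $p_\lambda(x,y,z)$ be its probability on the input $(x,y,z)$. A \emph{term} is a product
$$\Pi=W\,F\,G\,H\,u\,v\,w,$$
with a number $W\geq0$, that is labelled by a history. An \emph{approximation of order $i$} consists of a critical cube $Q$ of some level $l$ with $e:=l+N_i\leq N_0$, finitely many terms on $Q$ labelled by histories of order $i$, and an error function $E$ on $Q$. We require four properties.
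\begin{itemize}
\item[(A1)] The terms with label $\lambda$ add up to at most $p_\lambda$.
\item[(A2)] In each term, $u,v,w$ are weights down to level $e$. The kernels $F,G,H$ take values in $[0,B_i]$ and are $\eta_i$-spread down to level $e$ with respect to the corresponding weights.
\item[(A3)] $\sum W\leq(1+\theta)^{3i}$.
\item[(A4)] $\sum\av{\Pi}_{Q'}\geq1-\av{E}_{Q'}$ for every dyadic cube $Q'\subseteq Q$ of level at most $e$, and $\av{E}_Q\leq36(2^i-1)\theta$.
\end{itemize}
For $i=0$ take the whole cube, $E=0$, and one term for each value of the coins. Its coefficient $W$ is the probability of that value, and its other six factors equal $1$.

\begin{proposition}[Single message step]\label{prop:step}
If $i<r$ and there is an approximation of order $i$, then there is one of order $i+1$.
\end{proposition}

\begin{proof}
Write $\eta=\eta_{i+1}$, $B=B_i$, and $B'=2^mB/\theta$, so that $B_{i+1}=2B'$. The label of a term determines who writes next. For each term we name the variables so that this player sees $(x,y)$. The label then makes the next message a function of $(x,y)$, and we split
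$$F=\sum_{b\in\{0,1\}^m}A_b,\qquad A_b:=F\,\one_{\{\text{next message}=b\}}.$$

For $l\leq j\leq e$, let $\mathcal{E}_j(A_b)$ be the average of the energies \eqref{eq:energy} of $A_b$ over the squares of level $j$ in this face of $Q$. Put
$$\Phi_j:=\sum_{\text{terms}}W\sum_b\mathcal{E}_j(A_b).$$
By Lemma \ref{lem:tele}, $\Phi_j$ is nonincreasing in $j$. By \eqref{eq:range}, (A3), and $\av{Fuv}\leq1$, it lies in $[0,2\ln B']$. Divide the range from $l$ to $e$ into $D^3/\eta$ blocks of length $N_{i+1}$. Telescoping and \eqref{eq:params} give a block, from $l'$ to $e'=l'+N_{i+1}$, for which
\begin{equation}\label{eq:drop}
\Phi_{l'}-\Phi_{e'}\leq\frac{2\eta\ln B'}{D^3}\leq\frac{\eta\theta^3}{32}.
\end{equation}

Apply Proposition \ref{prop:factor}, down to level $e'$, to every $A_b$ on every square of level $l'$ in its face. For a given term, let $\varphi$ be the sum over $b$ of the remainders. It is defined on the whole face and satisfies $0\leq\varphi\leq F$. Property (iv), together with $2^mB/B'=\theta$ and \eqref{eq:drop}, gives
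$$\sum_{\text{terms}}W\av{\varphi uv}_Q\leq2\Big(\theta+\frac\theta2\Big)+2\theta=5\theta.$$
Define a new error function by
$$E':=E+2\sum_{\text{terms}}W\varphi uv+8\theta .$$
Then $\av{E'}_Q\leq\av{E}_Q+18\theta$. By \eqref{eq:select} there is a critical cube $\widetilde Q\subseteq Q$ of level $l'$ with
$$\av{E'}_{\widetilde Q}\leq36(2^{i+1}-1)\theta .$$

On $\widetilde Q$, replace each term by the terms
$$\big(WW_RB'^{2/D}\big)\ F_R\ \big(B'^{-1/D}G\big)\ \big(B'^{-1/D}H\big)\ u_R\,v_R\,w .$$
Here $b$ runs over all messages and $R$ over the decomposition \eqref{eq:decomp} of $A_b$ on the face of $\widetilde Q$. The new label is the old one followed by $b$.

The new terms coming from $\Pi$ and $b$ add up to at most $\Pi\,\one_{\{\text{next message}=b\}}$, which gives (A1). Property (A2) for $F_R$ and the weights is contained in (i) and (ii). For the other two kernels it follows from \eqref{eq:restrict} with $\kappa_0=B'^{-1/\eta}$, because $\kappa_0^{\eta_i}=B'^{-1/D}$. By (iii) and \eqref{eq:params}, the sum of the coefficients grows by a factor of at most $(1+\theta)^2B'^{2/D}\leq(1+\theta)^3$. This is (A3).

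Finally, all new terms coming from $\Pi$ add up to $\Pi-W\varphi GHuvw$. Let $Q'\subseteq\widetilde Q$ have level at most $e'$. Lemma \ref{lem:count}, with the old parameters $B_i$ and $\eta_i$, shows that the total mass lost on $Q'$ is at most
$$B_i^{3\eta_i}\sum_{\text{terms}}W\big(\av{\varphi uv}_{Q'}+2\eta_i\big)\leq\av{E'-E}_{Q'}.$$
This establishes (A4).
\end{proof}

We now finish the proof of part (a). Take an approximation of order $r$, on a cube $Q$, and let $Q^*$ be the critical child of $Q$ of the other type. Since $N_r=1$, properties (A2) and (A4) apply to both cubes. Both have side at least $8$, and $\av{E}_{Q^*}\leq4\av{E}_Q$.

On either cube, Lemma \ref{lem:count} with $\varphi=F$ gives $\av{\Pi}\leq(1+\theta)W$ for every term. By (A1) and (A4), the probability of a given answer on a uniformly random input from that cube is at most
$$(1+\theta)\sum W+\av{E},$$
where the sum is over the terms whose label produces this answer. Add the probability of ``yes'' on the cube of type $1$ to the probability of ``no'' on the cube of type $2$. The result is at most
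$$(1+\theta)^{3r+1}+5\av{E}_Q\leq1+188\cdot2^r\theta=1+\frac{188}{4096}<\frac{19}{18}.$$
However, by \eqref{eq:bias} and correctness of the protocol, it is at least
$$\frac23\cdot\frac34+\frac23\cdot\frac56=\frac{19}{18}.$$
This contradiction proves part (a) of Theorem \ref{thm:main}.

\section{Transition to many players}\label{sec:many}

In this section $\|\cdot\|$ is the total variation distance, normalized to be at most $1$, and entropy is measured in bits. Let $\Gamma$ be a finite abelian group and let $0<\varepsilon\leq1$. Suppose that $\nu_1,\ldots,\nu_N$ are probability measures on $\Gamma$ satisfying
\begin{equation}\label{eq:nested}
\sum_{i<j}\|\nu_i\ast\delta_t-\nu_i\|\leq\varepsilon\quad\text{for all }j\text{ and all }t\in\operatorname{supp}\nu_j.
\end{equation}
Let $\mathcal{D}_j$ be the law of $x\in\Gamma^k$ obtained by drawing $t$ from $\nu_j$ and then choosing $x$ uniformly subject to $x_1+\cdots+x_k=t$. Any $k-1$ of the coordinates are uniform and independent of $t$.

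A \emph{growing protocol} $\mathcal{P}$ for players $1,\ldots,p$ is a sequence $\mathcal{P}_1,\ldots,\mathcal{P}_{N-1}$ with common coins. In $\mathcal{P}_j$, each of these players produces a bit string of fixed length from the coins and the $k-1$ inputs that the player sees. In $\mathcal{P}_{j+1}$, the player produces the same bits and possibly some more. We say that $\mathcal{P}$ has \emph{size} at most $m$ if all strings of players $2,\ldots,p$ have at most $m$ bits; player $1$ is not restricted. Let $d_j(\mathcal{P})$ be the distance between the joint laws of the coins and the strings of $\mathcal{P}_j$ under $\mathcal{D}_j$ and under $\mathcal{D}_{j+1}$.

\begin{lemma}[Removal of a player]\label{lem:remove}
Let $2\leq p\leq k$, and let $\mathcal{P}$ be a growing protocol for players $1,\ldots,p$ of size at most $m$, where $m\geq1$. Then there is a growing protocol $\mathcal{P}'$ for players $1,\ldots,p-1$, of size at most $2m^2/\varepsilon^2$, such that
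$$d_j(\mathcal{P})\leq d_j(\mathcal{P}')+4\varepsilon$$
for all but at most $2m/\varepsilon^2$ indices $j$.
\end{lemma}

\begin{proof}
We first work on an auxiliary probability space. Let $\omega$ be the coins and let $z\in\Gamma^{k-1}$ be the uniformly distributed view of player $p$. These determine the string $M^j$ of player $p$ in $\mathcal{P}_j$. To generate a \emph{sample $Y^{j,i}$ of scale $i$}, draw a fresh $t$ from $\nu_i$, complete $z$ to an input with sum $t$, and record the strings of players $1,\ldots,p-1$ in $\mathcal{P}_j$. Thus $(\omega,Y^{j,i},M^j)$ has the law of the coins and strings of $\mathcal{P}_j$ under $\mathcal{D}_i$.

We build a list $\mathbf{Y}$ of samples, starting with the empty list and $j=1$. At index $j$, ask whether a fresh sample satisfies
\begin{equation}\label{eq:info}
\mathrm{I}\big(M^j;Y^{j,i}\,\big|\,\omega,\mathbf{Y}\big)>\varepsilon^2\quad\text{for some }i\in\{j,j+1\}.
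\end{equation}
If so, append one such sample to $\mathbf{Y}$, call $j$ and $j+1$ \emph{exceptional}, and move to $j+2$. If not, move to $j+1$. Stop when the index exceeds $N-1$. These choices depend only on the distributions involved, so they are deterministic. At each index visited, the samples already on the list have distinct scales smaller than that index.

The nonnegative quantity $\mathrm{H}(M^j\mid\omega,\mathbf{Y})$ drops by more than $\varepsilon^2$ whenever a sample is appended. It starts at no more than the length of $M^1$, and when $j$ advances it rises by at most the number of new bits. Hence at most $m/\varepsilon^2$ samples are appended, and at most $2m/\varepsilon^2$ indices are exceptional.

Denote the appended samples by $Y^{j_\alpha,i_\alpha}$. The coins of $\mathcal{P}'$ consist of $\omega$ and of independent shifts $s_\alpha$ with laws $\nu_{i_\alpha}$. In $\mathcal{P}'_j$, each player $q<p$ produces the string from $\mathcal{P}_j$. In addition, for every $\alpha$ with $j_\alpha<j$, the player produces the string from $\mathcal{P}_{j_\alpha}$ on the input with $x_p$ replaced by $x_p+s_\alpha$. This is possible because player $q$ sees $x_p$. The protocol $\mathcal{P}'$ is growing, and its size is at most $m(1+m/\varepsilon^2)\leq2m^2/\varepsilon^2$.

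Let $j$ be nonexceptional, let $\mathbf{Y}$ be the list at that index, and let $i\in\{j,j+1\}$. Under $\mathcal{D}_i$ all shifted inputs give player $p$ the same view $z$, and their sums are $t+s_\alpha$. Conditionally on $(\omega,z,t)$, the joint law of these sums is within $\varepsilon$ of the product of the $\nu_{i_\alpha}$, by \eqref{eq:nested}. So $\omega$ and the strings of $\mathcal{P}'_j$ have joint law within $\varepsilon$ of the law of $(\omega,Y^{j,i},\mathbf{Y})$.

Consider the channel that replaces $\mathbf{Y}$ by a string drawn from the conditional law of $M^j$ given $(\omega,\mathbf{Y})$. Define it arbitrarily where this conditioning has probability zero. Since \eqref{eq:info} fails, Pinsker's inequality shows that it maps the law of $(\omega,Y^{j,i},\mathbf{Y})$ to within $\varepsilon$ of the law of $(\omega,Y^{j,i},M^j)$. The channel therefore recovers the law of $\mathcal{P}_j$ under $\mathcal{D}_i$ from that of $\mathcal{P}'_j$ with error at most $2\varepsilon$. It is the same channel for both values of $i$, and a channel cannot increase the total variation distance.
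\end{proof}

\begin{proposition}[Fluctuation estimate]\label{prop:fluct}
If $\mathcal{P}$ is a growing protocol for all $k$ players of size at most $m$, where $m\geq1$, then $d_j(\mathcal{P})\leq4(k-1)\varepsilon$ for all but at most
$$(k-1)\big(2m/\varepsilon^2\big)^{2^{k-2}}$$
indices $j$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:remove} for $p=k,k-1,\ldots,2$. Each application squares the quantity $2m/\varepsilon^2$, which bounds the number of exceptional indices. In the end only player $1$ is left. That player's view has the same law under all $\mathcal{D}_j$, so all remaining distances vanish.
\end{proof}

To deduce part (b), we may assume that $n$ is large in terms of $k$. Identify the range of the inputs with $\Gamma=\mathbb{Z}/2^n\mathbb{Z}$, and set
$$\kappa=\tfrac14(4k)^{2-k},\qquad\varepsilon=\frac{\kappa}{12k},\qquad L=1+\lceil1/\varepsilon\rceil,\qquad N=\Big\lfloor\frac{n-3}{\log_2L}\Big\rfloor.$$
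Let $\nu_j$ be uniform on $\{(-1)^jt:1\leq t\leq L^{N-j}\}$. The sum in \eqref{eq:nested} is at most $\sum_{i<j}L^{i-j}\leq\varepsilon$.

Let $S$ be the event that the integer $x_2+\cdots+x_k$ lies between $2^n/4$ and $3\cdot2^n/4$. It has the same probability under all $\mathcal{D}_j$. This probability is at least $\kappa$, since $S$ occurs when $2^n/4\leq x_2<2^n/2$ and $x_3,\ldots,x_k<2^n/(4k)$. On $S$, the bound $|t|\leq2^n/8$ forces the integer sum of the inputs to equal $2^n+t$. Hence, on $S$, inequality \eqref{eq:gt} holds under $\mathcal{D}_j$ exactly when $j$ is even.

Regard a simultaneous protocol of length $m$ as a constant growing protocol $\mathcal{P}$, in which the string of player $1$ is that player's entire view. The coins and the strings determine whether $S$ occurs and the answer is ``yes''. The probabilities of this event under $\mathcal{D}_j$ and $\mathcal{D}_{j+1}$ differ by at least $\kappa/3$. So $d_j(\mathcal{P})>4(k-1)\varepsilon$ for every $j<N$, and Proposition \ref{prop:fluct} gives
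$$N-1\leq(k-1)\big(2m/\varepsilon^2\big)^{2^{k-2}}.$$
As $N-1\gtrsim_kn$, this proves part (b) of Theorem \ref{thm:main}.

\section{Concluding remarks}

Part (b) also determines the order of the complexity of $\GT_{k,n}$ when interaction is free and $k$ is fixed. If a protocol uses $C$ bits in total, each player can tell player $1$ which bit it would write at each of the fewer than $2^C$ internal nodes of the protocol tree. This is a simultaneous protocol of length $2^C$, so $C\gtrsim_k\log n$. The same conclusion can be obtained from \cite{DKT} by the discrepancy method. Theorem \ref{thm:main} shows that limiting the interaction raises this cost from logarithmic to polynomial.

\medskip
We do not determine the optimal exponents. For three players and $r$ messages, the exponent lies between constant multiples of $1/r^2$ and $1/r$. The extra factor $r$ in our proof arises because each kernel has to stay spread on the rectangles produced by all later messages. For simultaneous protocols the exponent lies between $2^{2-k}$ and $1$.

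\medskip
Protocols with four or more players and several rounds are not covered. In Proposition \ref{prop:factor} the structured factor is a rectangle, whose measure is exactly the product of the measures of its sides, and this is what keeps the total weight in (A3) close to $1$. With four players it would be the set of triangles of a tripartite graph, and that identity is no longer available. We expect a polynomial lower bound for every fixed number of players and rounds, but have not proved it.

\end{document}
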